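\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Deformed Fourier models at arbitrary parameters]{Random walks for deformed Fourier models at arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main character of the quantum group associated to a deformed Fourier matrix $F_X\otimes_QF_Y$ is known to be asymptotically Marchenko-Pastur when $Q$ is generic. We prove that, unless $Q$ is essentially a matrix of roots of unity, this limit occurs exactly when the rescaled moments are bounded and the fourth one has the right limit. We also give criteria which allow roots of unity, and at prime orders a trichotomy between the Marchenko-Pastur, Poisson and exponential laws.
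\end{abstract}

\maketitle

\section*{Introduction}

Let $X,Y$ be finite abelian groups of orders $M,N$, written multiplicatively. A matrix $Q\in\mathbb T^{X\times Y}$ deforms the tensor product of their Fourier matrices into a complex Hadamard matrix $F_X\otimes_QF_Y$ \cite{dit}, which in turn determines a quantum permutation group $G_Q\subset S_{MN}^+$. The moments $c_p=\int\chi^p$ of its main character encode the random walk on the dual of $G_Q$. They depend on the arithmetic of the following numbers, which we call the cross-ratios of shift $(x,y)\in X\times Y$:
$$\frac{Q_{i,a}Q_{ix,ay}}{Q_{ix,a}Q_{i,ay}}\qquad(i\in X,\ a\in Y)$$

The matrix $Q$ is generic when the cross-ratios generate a free abelian group of the largest possible rank, $(M-1)(N-1)$. The main theorem of Banica and Bichon \cite{bbi}, in the moment form given by their Lemma 5.3, is that for generic $Q$, with $K\to\infty$, $M/K\to\alpha>0$ and $N/K\to\beta>0$, we have for every $p\geq1$:
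$$c_p\sim m_p,\qquad m_p=\sum_{\pi\in NC(p)}M^{|\pi|-1}N^{p-|\pi|}$$
The $m_p$ are the moments of $(1-\frac1M)\delta_0+\frac1MD_N(\pi_{M/N})$, where $\pi_t$ is the Marchenko-Pastur law and $D_N$ is the dilation by $N$. When $c_p\sim m_p$ for all $p$, we say that \emph{the Marchenko-Pastur law holds}. A necessary condition is $c_p=O(K^{p-1})$ for all $p$, and in that case we say that \emph{the moments are bounded}.

The non-generic parameters were left open in \cite{bbi}. The closest work is of two kinds:
\begin{enumerate}
\item Structure results. Burstein \cite{bur} identified the associated subfactors as group-type subfactors, and Bichon \cite{bic} computed $G_Q$ for certain non-generic $Q$.

\item Limit theorems. Banica \cite{ban} gave an analytic proof of the generic theorem, with $Q$ a formal parameter. Related random matrix results concern independent rows taken from a linear code \cite{xxi}, group circulants \cite{mec}, and Schur products of patterned matrices \cite{bmu}.
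\end{enumerate}

To our knowledge, no criterion for the Marchenko-Pastur law at non-generic $Q$ was available. Ours use two invariants. The first is the number $b_Q$ of shifts $(x,y)$ \emph{all} of whose cross-ratios are roots of unity. It equals $M+N-1$ in the generic case, and $MN$ for a matrix of roots of unity. The second is a finitely generated abelian group $\Lambda_Q$, acted on by $X\times Y$, which is given by Definition 1.1 below. In the generic case it is $\mathbb Z^{(M-1)(N-1)}$.

\medskip

\noindent {\bf Theorem.} {\em Let $M/K\to\alpha>0$, $N/K\to\beta>0$, and let $Q$ be arbitrary.
\begin{enumerate}
\item If $b_Q=o(MN)$, the Marchenko-Pastur law holds if and only if the moments are bounded and $c_4\sim m_4$.

\item If the cross-ratios generate a torsion-free group, this equivalence holds with no assumption on $b_Q$. If in addition $MN$ has a bounded number of prime factors, counted with multiplicity, the law holds if and only if $c_4\sim m_4$.

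\item If $\Lambda_Q$ needs at least $\varepsilon MN$ generators, for a fixed $\varepsilon>0$, the law holds if and only if $c_2\sim m_2$. When $\varepsilon>1/2$, it always holds.

\item Let $M=N=K$ be prime, and assume $\dim\Lambda_Q/K\Lambda_Q\to\infty$. This is automatic if some cross-ratio is not a root of unity. Then the limit law is Marchenko-Pastur, Poisson or exponential, according as the kernel of the action of $X\times Y$ on $\Lambda_Q$ is trivial, is one of the two factors, or is another subgroup.
\end{enumerate}}

\medskip

The theorem of \cite{bbi} is the extreme case of (3), and the constant $1/2$ there is optimal. Boundedness cannot be dropped from (1): even in the torsion-free case, no finite number of moments suffices for all groups $X,Y$. One would like (1) to hold with no assumption on $b_Q$ at all. We do not prove this. For matrices which are essentially made of roots of unity, our results are limited to (3) and (4).

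Section 1 expresses $c_p$, for every $Q$, as a number of closed walks, and section 2 has two lemmas on these walks. We prove (1) in section 3, then (2) and (3) in section 4, and (4) in section 5.

\section{The moment formula}

Put $Z=X\times Y$, with elements written $xy$. Let $F$ denote the Fourier matrix of either group. The algebra $C(G_Q)$ is the Hopf image of the representation of $C(S_{MN}^+)$ given by the magic matrix
$$(W_{ia,jb})_{kc,ld}=\frac{1}{MN}\cdot\frac{Q_{ic}Q_{jd}}{Q_{id}Q_{jc}}\,F_{i/j,k/l}\,F_{a/b,c/d}$$
The only fact about $G_Q$ that we need is the integration formula of \cite{bfs}, in the form stated in \cite[Proposition 1.6]{bbi}. With $tr$ the normalized trace, it reads:
\begin{equation}\label{int}
c_p=\lim_{n\to\infty}\frac1n\sum_{r=1}^nTr(P^r),\qquad P_{ia,jb}=tr(W_{i_1a_1,j_1b_1}\ldots W_{i_pa_p,j_pb_p})
\end{equation}

Let $A=\mathbb Z[Z]$, and let $T\subset A$ be the span of the elements $(x-1)(y-1)$. This is the ideal of integer matrices with zero row and column sums, and $A/T$ is a free abelian group. We extend $Q$ to $A$ by $Q(w)=\prod_zQ_z^{w_z}$, so that $Q(T)$ is the group generated by the cross-ratios. Characters of $Z$ are extended to $A$ linearly.

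\begin{definition}
Associated to $Q$ are the following ideal and $A$-module:
$$R=\{w\in T\mid Q(tw)=1,\ \forall t\in T\},\qquad\Lambda=\Lambda_Q=T/R$$
We denote by $S$ the set of characters $\gamma=(\xi,\eta)$ of $Z$, with $\xi\neq1$ and $\eta\neq1$, which vanish on $R$.
\end{definition}

Observe that $S$ is stable under Galois conjugation. The other basic facts are:

\begin{proposition}
The following hold:
\begin{enumerate}
\item An element $w\in T$ has finite order in $\Lambda$ precisely when $\gamma(w)=0$ for all $\gamma\in S$. Moreover, $\dim\Lambda\otimes\mathbb C=|S|$.

\item $b_Q$ is the number of pairs $(x,y)$ such that $(x-1)(y-1)$ has finite order in $\Lambda$. Thus $\Lambda$ is finite precisely when all cross-ratios are roots of unity.

\item If $Q(T)$ is torsion-free, so is $\Lambda$. If $Q$ is generic, then $R=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The ideal $\mathbb CR\subset\mathbb C[Z]$ is the common kernel of the characters vanishing on it, and a character vanishes on $T$ exactly when one of its components is trivial.

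(2) For $w\in T$ we have $MNw=(M-\sum_xx)(N-\sum_yy)w$, and so:
$$MN\cdot Aw\subset Tw\subset Aw$$
Now $w$ has finite order in $\Lambda$ exactly when $Q(Tw)$ is finite, hence exactly when $Q(Aw)$ is finite. For $w=(x-1)(y-1)$, this last group is generated by the cross-ratios of shift $(x,y)$.

(3) By definition, $\Lambda$ embeds in $Hom(T,Q(T))$. If $w\in R$ then $Q(MNw)=1$, and a generic $Q$ is injective on $T$.
\end{proof}

Consider now the complete bipartite graph on $X\sqcup Y$, whose edges are the elements of $Z$. A walk $v=(v_0,\ldots,v_n)$ has length $n$, and edges $e_j\in Z$ joining $v_j$ to $v_{j+1}$. We set $[v]=\sum_j\pm e_j\in A$, with sign $+$ when $v_j\in X$, and sign $-$ otherwise. If $v$ is closed then $[v]\in T$, and its indices are read cyclically.

\begin{definition}
A closed walk $v$ is null if $[v]\in R$. Two walks $v,v'$ of the same length are equivalent if they have the same starting point, the same endpoint, and $[v]-[v']\in R$.
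\end{definition}

The next result extends \cite[Proposition 5.1]{bbi}. It should be regarded as a form of the structure results in \cite{bic}, \cite{bur}, but a direct proof is short.

\begin{theorem}
For any $Q$, the number of null closed walks of length $2p$ starting in $X$ is $MNc_p$. The same holds for those starting in $Y$. In particular:
$$c_2=\#\{(x,y)\mid(x-1)(y-1)\in R\}$$
\end{theorem}

\begin{proof}
For $i\in X^p$, $c\in Y^p$ put $w(i,c)=\sum_s(i_sc_s-i_sc_{s+1})$, with $c_{p+1}=c_1$. This is $[v]$ for the closed walk $v=(i_p,c_p,\ldots,i_1,c_1,i_p)$.

Expand the trace defining $P$ in (\ref{int}). The sum over the $X$-indices vanishes unless $j=xi$ for some $x\in X$, and equals $M^p$ in that case. With $E_{i,j}$ the matrix units, we get:
$$P=\frac1{MN}\sum_{i,c,x}Q(w(i,c))\overline{Q(w(xi,c))}\,E_{i,xi}\otimes\Pi_c,\qquad(\Pi_c)_{ab}=\frac1{N^p}\prod_sF_{a_s/b_s,c_s/c_{s+1}}$$
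The $\Pi_c$ are rank one projections. Two of them coincide if their indices are translates of each other, and are orthogonal otherwise.

Thus $P$ is the direct sum of a zero matrix and of one block for each orbit of the free action of $Z$ on $X^p\times Y^p$. With $w=w(i,c)$, the block of the orbit of $(i,c)$ is:
$$\frac{1}{MN}ff^*,\qquad f_{xy}=Q(xyw)$$
This block is positive and has trace $1$. So it contributes $1$ to the limit in (\ref{int}) if $f$ has rank one, and $0$ otherwise. Finally, $f$ has rank one exactly when $Q((x-1)(y-1)w)=1$ for all $x,y$, that is, when $w\in R$. The statement about $Y$ follows by rotating the walks.
\end{proof}

Equivalently, $c_p=\frac1{MN}\mathbb E\,Tr((qq^*)^p)$, where $q$ is Haar distributed on the subgroup of $\mathbb T^Z$ which annihilates $R$. In general this random matrix has no independent rows or columns, and so we will work directly with the walks.

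\section{Reduced walks}

From now on $X,Y,Q$ vary along a sequence, with $M/K\to\alpha$ and $N/K\to\beta$. Lengths of walks are kept fixed, and implied constants may depend on them.

A backtrack is an index $j$ with $v_{j-1}=v_{j+1}$. A walk is \emph{reduced} if it has no backtrack, and a closed walk is \emph{cyclically reduced} if it has none with its indices read cyclically. A closed walk is \emph{tree-like} if it shrinks to a point by erasing backtracks. Tree-like walks are always null.

Among the null closed walks of length $2p$, starting on either side, let $g_p$ be the number of those which are not tree-like, and $r_p$ the number of those which are cyclically reduced.

\begin{lemma}
For a fixed $p$, the following are equivalent:
\begin{enumerate}
\item $c_p\sim m_p$.

\item $g_p=o(K^{p+1})$.

\item $r_j=o(K^{j+1})$ for all $2\leq j\leq p$.
\end{enumerate}
In particular, $c_p\sim m_p$ implies $c_j\sim m_j$ for $j\leq p$.
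\end{lemma}

\begin{proof}
The tree-like walks are the images of the closed walks in the universal covering tree. Sort them by the Dyck path which records the distance to the origin. Each step away from the origin has $M+O(1)$ or $N+O(1)$ choices, according to its parity. The usual Narayana count, see \cite{nsp}, then shows that their number is asymptotic to $2MNm_p$. With Theorem 1.4, this gives $(1)\iff(2)$.

Erasing or inserting a backtrack preserves both being null and being tree-like. Thus $g_1=0$, and:
$$\max\big(r_p,\ \min(M,N)g_{p-1}\big)\leq g_p\leq r_p+O(K)g_{p-1}$$
This gives $(2)\iff(3)$, by induction.
\end{proof}

Call a reduced walk \emph{rigid} if it is equivalent to no other reduced walk. The following lemma is our main way of using boundedness. Subwalks of closed walks are taken cyclically.

\begin{lemma}
Assume that the moments are bounded, and that $c_n\sim m_n$.
\begin{enumerate}
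\item All but $o(K^{n+1})$ reduced walks of length $n$ are rigid.

\item Let $\mathcal A$ be a set of $o(K^{n+1})$ reduced walks of length $n$, and let $2p>n$. Then only $o(K^{p+1})$ null closed walks of length $2p$ have a subwalk in $\mathcal A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take two distinct equivalent reduced walks of length $n$. The first, followed by the reverse of the second, is a null closed walk which is not tree-like. So there are at most $g_n=o(K^{n+1})$ such pairs.

(2) By rotation, it suffices to count the closed walks which begin with a member of $\mathcal A$. Let the type of a walk $v$ consist of its starting point, its endpoint, and the class of $[v]$ in $A/R$. Denote by $a(\tau)$ the number of members of $\mathcal A$ of type $\tau$, and by $b(\tau)$ the number of all walks of length $2p-n$ of type $\tau$. The number to be estimated is $\sum_\tau a(\tau)b(\tau)$. We have:
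$$\sum_\tau a(\tau)^2\leq|\mathcal A|+g_n=o(K^{n+1}),\qquad\sum_\tau b(\tau)^2=2MNc_{2p-n}=O(K^{2p-n+1})$$
The Cauchy-Schwarz inequality gives the result.
\end{proof}

\section{The fourth moment theorem}

A \emph{matching} is a set of characters $(\xi,\eta)$ of $Z$ whose first components are pairwise distinct, and whose second components are pairwise distinct. The assumption on $b_Q$ enters as follows:

\begin{lemma}
If $b_Q=o(MN)$, then $S$ contains matchings of size tending to infinity.
\end{lemma}

\begin{proof}
Take a maximal matching in $S$, of size $\nu$. Let $\Xi_1,\Xi_2$ be the sets of its first and second components. We will bound $MN/b_Q$ in terms of $\nu$.

Let $X'\subset X$ be the common kernel of those members of $\Xi_1$ which have at most $2\nu$ Galois conjugates. Define $Y'\subset Y$ from $\Xi_2$ in the same way. A bound on the number of conjugates of a character bounds its order, so the indices of $X',Y'$ are bounded in terms of $\nu$.

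Let $\gamma=(\xi,\eta)\in S$. By maximality, each conjugate of $\gamma$ has its first component in $\Xi_1$ or its second component in $\Xi_2$. Suppose that the first case occurs for at least half of the conjugates. The orbit of $\gamma$ maps onto the orbit of $\xi$ with fibers of equal size, so $\xi$ has at most $2\nu$ conjugates, and one of them lies in $\Xi_1$. Conjugate characters have the same kernel, hence $\xi$ is trivial on $X'$. Otherwise, the same argument shows that $\eta$ is trivial on $Y'$.

So every $\gamma\in S$ kills $(x-1)(y-1)$ for $x\in X'$, $y\in Y'$. By Proposition 1.2 we get $b_Q\geq|X'||Y'|$.
\end{proof}

We state the key step in a form which will serve again in section 5. Its proof glues two closed walks along a common arc by Cauchy-Schwarz, a familiar device in extremal graph theory.

\begin{proposition}
Assume that the moments are bounded and that $c_4\sim m_4$. Assume also that there are matchings $S_0$, with $|S_0|\to\infty$, having the following property: for each $p$ and all large $K$, we have $\gamma([v])=0$ for every $\gamma\in S_0$ and every null closed walk $v$ of length $2p$. Then the Marchenko-Pastur law holds.
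\end{proposition}

\begin{proof}
Put $\nu=|S_0|$ and $\varphi=\frac1\nu\sum_{\gamma\in S_0}\gamma$. Since $S_0$ is a matching, the mean of $|\varphi|^2$ is $1/\nu$ on each of the groups $X,Y,Z$.

\smallskip

\emph{Step 1.} We claim that for $n\in\{2,4\}$ and any fixed $k\geq3$:
\begin{equation}\label{small}
\sum_v|\varphi(e_{n-1}/e_0)|=o(K^{k+1})
\end{equation}
Here $v$ runs over the null closed walks of length $2k$ whose first $n$ steps form a reduced walk.

Indeed, for a uniform walk of length $n$ starting on a given side, $e_{n-1}/e_0$ is uniform on $X$, on $Y$ or on $Z$. Hence only $O(\nu^{-1/2}K^{n+1})$ walks of length $n$ have $|\varphi(e_{n-1}/e_0)|>\nu^{-1/4}$. Since $c_n\sim m_n$, Lemma 2.2 shows that they contribute $o(K^{k+1})$ to the sum. The others contribute $O(\nu^{-1/4}K^{k+1})$, by boundedness.

\smallskip

\emph{Step 2.} Let $p\geq5$, and assume by induction that $c_{p-1}\sim m_{p-1}$. By Lemma 2.1, we must prove that $r_p=o(K^{p+1})$.

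Let $\mathcal G$ be the set of cyclically reduced null closed walks of length $2p$ all of whose subwalks of length $p-1$ are rigid. By Lemma 2.2 we have $r_p=|\mathcal G|+o(K^{p+1})$. By rigidity, a member of $\mathcal G$ is determined by any $p+1$ consecutive steps.

For $v\in\mathcal G$ and $\gamma\in S_0$ we have $\sum_j(-1)^j\gamma(e_j)=0$. Divide by $\gamma(e_0)$, average over $\gamma$, and sum over $v$. This gives:
$$|\mathcal G|\leq\sum_{j=1}^{2p-1}|\Sigma_j|,\qquad\Sigma_j=\sum_{v\in\mathcal G}\varphi(e_j/e_0)$$
The reflection $v_i\to v_{1-i}$ preserves $\mathcal G$, so $\Sigma_j=\Sigma_{2p-j}$. Also, $\Sigma_1=o(K^{p+1})$ by (\ref{small}). It remains to estimate $\Sigma_j$ for $2\leq j\leq p$.

\smallskip

\emph{Step 3.} For such $j$, the edge $e_j$ lies on the arc $(v_2,\ldots,v_{p+1})$. There are $O(K^p)$ possible arcs. Applying Cauchy-Schwarz over the arc and over $\gamma$, we obtain:
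\begin{equation}\label{cs}
|\Sigma_j|^2\leq O(K^p)\sum_{(v,v')}|\varphi(e_0'/e_0)|
\end{equation}
The sum is over the pairs $v,v'\in\mathcal G$ with $v_i=v_i'$ for $2\leq i\leq p+1$. To such a pair we associate the closed walk obtained by gluing along the common arc, and erasing that arc:
$$\theta=(v_0,v_1,v_2,v_1',v_0',v'_{2p-1},\ldots,v'_{p+2},v_{p+1},v_{p+2},\ldots,v_{2p-1},v_0)$$
It has length $2p+2$, and it is null because $[\theta]=[v]-[v']$. It contains $p+1$ consecutive steps of each of $v,v'$, so it determines the pair. We split the sum in (\ref{cs}) into three parts.

(a) $v_1\neq v_1'$. The first four steps of $\theta$ form a reduced walk, with first edge $e_0$ and last edge $e_0'$. By (\ref{small}) with $n=4$ and $k=p+1$, the contribution is $o(K^{p+2})$.

(b) $v_1=v_1'$ and $v_0\neq v_0'$. Erasing the backtrack at $v_2$ is an $O(K)$-to-one map. It produces a null closed walk of length $2p$, which begins with the reduced walk $(v_0,v_1,v_0')$, having edges $e_0,e_0'$. By (\ref{small}) with $n=2$ and $k=p$, the contribution is again $o(K^{p+2})$.

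(c) $v_1=v_1'$ and $v_0=v_0'$. Then $v,v'$ share $p+1$ consecutive steps, so $v=v'$. The contribution is $|\mathcal G|=O(K^{p+1})$.

Hence $|\Sigma_j|^2=o(K^{2p+2})$, and so $|\mathcal G|=o(K^{p+1})$, as required.
\end{proof}

We arrive at the first main result:

\begin{theorem}
Assume that $b_Q=o(MN)$, or that the cross-ratios generate a torsion-free group. Then the Marchenko-Pastur law holds if and only if the moments are bounded and:
$$c_4\sim M^3+6M^2N+6MN^2+N^3$$
\end{theorem}

\begin{proof}
The conditions are clearly necessary. When $b_Q=o(MN)$, they are sufficient by Lemma 3.1 and Proposition 3.2. In the torsion-free case we have $b_Q=c_2$, by Proposition 1.2 and Theorem 1.4, so boundedness itself gives $b_Q=O(K)$.
\end{proof}

\section{Moment bounds}

We now give conditions under which boundedness is automatic. The first one relies on the theorem of Mann \cite{man}: if a sum of $k$ roots of unity, with nonzero rational coefficients, vanishes and has no vanishing proper subsum, then the ratios of these roots have order dividing the product of the primes up to $k$. The filtrations in the proof are those used for trellises of group codes \cite{ftr}.

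\begin{theorem}
Let $\Omega$ be the number of prime factors of $MN$, with multiplicity. There are constants $C_p$, depending only on $p$, such that for all $X,Y,Q$:
$$c_p\leq C_p^{\,\Omega}\,b_Q^{\,p-1}$$
If $\Omega$ is bounded and the cross-ratios generate a torsion-free group, the Marchenko-Pastur law is therefore equivalent to $c_4\sim m_4$.
\end{theorem}

\begin{proof}
The closed walks of length $2p$ starting in $X$ form a group $(X\times Y)^p$, on which each $v\to e_j$ is a homomorphism. Let $\mathcal Z$ be the set of those $v$ with $\gamma([v])=0$ for all $\gamma\in S$. It contains the null ones.

Fix $\gamma$, and split a vanishing sum $\sum_j(-1)^j\gamma(e_j)$ into minimal vanishing subsums. By Mann's theorem, the number of possibilities for the splitting, and for the ratios inside the subsums, is bounded by some $C$ depending only on $p$. Prescribing these data defines a coset of a subgroup. So the set $\{v\mid\gamma([v])=0\}$ is a union of at most $C$ cosets.

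Start now from the whole group. Whenever a coset is not contained in $\mathcal Z$, pick $\gamma\in S$ which does not vanish identically on it, and replace the coset by its nonempty intersections with the cosets attached to $\gamma$. These are proper subcosets, so the process stops after at most $p\Omega$ rounds. Thus $\mathcal Z$ is a union of at most $C^{p\Omega}$ cosets.

Let $vU\subset\mathcal Z$ be one of them, and put $U^0=\{a\in U\mid a_0=1\}$. For $1\leq j\leq2p-1$, consider the groups:
$$A_j=\{a_j\mid a\in U^0,\ a_i=1\text{ for }i>j\},\qquad B_j=\{b_j\mid b\in U^0,\ b_i=1\text{ for }i<j\}$$
Here $i$ ranges over $1,\ldots,2p-1$. We have $|U^0|=\prod_j|A_j|=\prod_j|B_j|$.

Let $j\leq2p-2$, and take $a,b$ as in the definitions of $A_j,B_{j+1}$. The only edge moved by both $a$ and $b$ is $e_j$, so:
$$[vab]-[va]-[vb]+[v]=\pm e_j(a_j-1)(b_{j+1}-1)$$
This element is killed by $S$. By Proposition 1.2 we get $|A_j||B_{j+1}|\leq b_Q$, and hence:
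$$|U^0|^2=|B_1||A_{2p-1}|\prod_{j=1}^{2p-2}|A_j||B_{j+1}|\leq N^2b_Q^{2p-2}$$
Thus $|U|\leq MNb_Q^{p-1}$, and the inequality follows from Theorem 1.4.

In the torsion-free case, $c_4\sim m_4$ gives $b_Q=c_2\sim M+N$, by Lemma 2.1. So the moments are bounded when $\Omega$ is, and Theorem 3.3 applies.
\end{proof}

For arbitrary groups we use a different mechanism.

\begin{definition}
A set $\Delta=\Delta^{-1}\subset Z$ is a partner set of order $p$ if, for every null closed walk of length $2p$ and every index $i$, there is an index $j\neq i$ with $e_j/e_i\in\Delta$. We then call $j$ a partner of $i$.
\end{definition}

\begin{lemma}
Assume that partner sets of all orders are given.
\begin{enumerate}
\item If each of them meets every coset of $X$ and of $Y$ in $O(1)$ points, then the moments are bounded.

\item If each of them has $O(1)$ points, then the Marchenko-Pastur law is equivalent to $c_2\sim m_2$.
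\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among $0,\ldots,2p-1$, either at least $p$ indices have a smaller partner, or at least $p$ have a larger one. By reversing the walk, it suffices to count the first case. Fix these indices and their partners, and choose $v_0,v_1,\ldots$ in turn. If $i$ has a partner $j<i$, then $e_i$ lies in $e_j\Delta$, and also in the coset of $X$ or $Y$ prescribed by $v_i$. This leaves $O(1)$ choices for $v_{i+1}$. The total is $O(K^{p+1})$.

(2) The moments are bounded, by (1). Let $p\geq3$, and assume $c_{p-1}\sim m_{p-1}$. Call two vertices close if they are on the same side, and their quotient lies in the projection to that side of the partner set of order $p$. Only $O(K^{p-1})$ walks of length $p-1$ have close vertices in two different positions. By Lemma 2.2, in estimating $r_p$ we may therefore assume that no two positions at cyclic distance between $1$ and $p-1$ carry close vertices.

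Let $j$ be a partner of $0$, with $1\leq j\leq p$ by symmetry. If $j=1$ then $v_0,v_2$ are close, and if $j\geq3$ is odd then $v_1,v_j$ are close. Both cases are excluded. So $j$ is even, $v_0,v_j$ are close, and $j=p$. The same applies to every edge, so $v_{i+p}$ is close to $v_i$ for all $i$. There are only $O(K^p)$ such walks, and Lemma 2.1 completes the induction.
\end{proof}

As a first application, suppose that $S$ contains a matching of size $\nu\geq\varepsilon K$, and let $\varphi$ be the average of its characters. As in the proof of Proposition 3.2, the set $\{|\varphi|\geq1/2p\}$ is a partner set of order $p$. By Parseval, it meets each coset of $X$ or $Y$ in $O(K/\nu)$ points. So the moments are bounded, and the Marchenko-Pastur law is again equivalent to $c_4\sim m_4$.

The main application allows roots of unity. Its sampling argument follows that of Katz and Trevisan for locally decodable codes \cite{ktr}.

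\begin{theorem}
Assume that $\Lambda$ needs at least $\varepsilon MN$ generators, with $\varepsilon>0$ fixed. Then the Marchenko-Pastur law is equivalent to $c_2\sim m_2$. If $\varepsilon>1/2$, the law holds.
\end{theorem}

\begin{proof}
The group $\Lambda$ is a direct summand of $A/R$. So for some prime $\ell$, the space $V=(A/R)\otimes\mathbb F_\ell$ has dimension at least $\varepsilon MN$. It is spanned by the images of the elements of $Z$, which are all nonzero, since $Z$ permutes them transitively.

Choose a maximal family of disjoint sets $P_1,\ldots,P_s\subset Z\setminus\{1\}$, each with fewer than $2p$ elements, such that $1$ lies in the span of each $P_i$ inside $V$. Let $E\subset Z$ contain each point independently with probability $\varepsilon/2$. A point $z$ lies in the span of $E$ as soon as $zP_i\subset E$ for some $i$. Now $V$ is spanned by $E$ together with the points outside the span of $E$. Taking expectations, we obtain:
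$$\varepsilon\leq\varepsilon/2+\big(1-(\varepsilon/2)^{2p}\big)^s$$
Thus $s=O(1)$, and the set $\Delta=\{1\}\cup\bigcup_i(P_i\cup P_i^{-1})$ has $O(1)$ points.

This is a partner set of order $p$. Indeed, an edge $e_i$ which is repeated in a null walk has a partner, because $1\in\Delta$. If $e_i$ is not repeated, then $1$ lies in the span of the set $\{e_j/e_i\mid j\neq i\}$, and by maximality this set meets some $P_k$. The first assertion now follows from Lemma 4.3.

Suppose that $c_2\sim m_2$ fails. Along a subsequence, there are then at least $\delta K$ pairs with $x\neq1$, $y\neq1$ and $(x-1)(y-1)\in R$, for some $\delta>0$. For each of them, one of $x,y,xy$ lies in the partner set of order $2$. So, up to exchanging $X$ and $Y$, there is some $x\neq1$ for which the subgroup
$$Y'=\{y\mid(x-1)(y-1)\in R\}$$
has bounded index. Let $X_0,Y_0$ be transversals for $X/\langle x\rangle$ and $Y/Y'$. For $y\in Y'$ we have $x^ny=x^n+y-1$ modulo $R$, so $A/R$ is generated by $X_0Y\cup XY_0$. This set has at most $MN/2+O(K)$ elements, which forces $\varepsilon\leq1/2$.
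\end{proof}

For example, let $Q$ have the entry $q\neq1$ at the identity, and all its other entries equal to $1$. Let $\ell$ be a prime dividing the order of $q$, or any prime if this order is infinite. Modulo $\ell$, any $w\in R$ is killed by all the elements $(x-1)(y-1)$, so it has the form $f(x)+g(y)$. Hence $\dim\Lambda/\ell\Lambda\geq MN-O(K)$, and the law holds. In particular, changing a single sign in $Q=1$ already produces the Marchenko-Pastur law.

The following examples show the limits of the above results:

\begin{proposition}
Let $X=Y=\mathbb Z_2^n$ and $K=2^n$. There are sequences of parameters, whose cross-ratios generate torsion-free groups, with either of the following properties:
\begin{enumerate}
\item $\Lambda$ is free of rank $(K/2-1)(K-1)$, and $c_2\sim m_2$ fails.

\item For a prescribed $r$, we have $c_p\sim m_p$ for $p\leq r$, but the moments are not bounded.
\end{enumerate}
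\end{proposition}

\begin{proof}
All the characters are real. Given any set $S$ of characters with both components nontrivial, put $Q=\exp(i\sum_{\gamma\in S}\theta_\gamma\gamma)$, where $\pi$ and the real numbers $\theta_\gamma$ are rationally independent. Then $Q(T)$ is torsion-free, and $R=\{w\in T\mid\gamma(w)=0,\ \forall\gamma\in S\}$.

(1) Fix $x\neq1$, and let $S$ consist of all such characters which are trivial on $x$. Then $(x-1)(y-1)\in R$ for all $y$, so $c_2\geq3K-2$.

(2) Let $w\neq0$ be supported on at most $2r$ points. Then $|\gamma(w)|^2\leq2r\|w\|_2^2$ for all $\gamma$, while the mean over $\gamma$ is $\|w\|_2^2$. So $\gamma(w)\neq0$ for a proportion at least $1/2r$ of the characters.

Choose $s=4r^2n$ characters independently and uniformly, and discard those with a trivial component. We have $K^{2r}(1-1/2r)^s<1$, so for some choice no closed walk of length $2r$ with $[v]\neq0$ is null. The moments of order at most $r$ are then those of a generic parameter.

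On the other hand, for a walk $v$ of length $p$, each $\gamma([v])$ is an integer in $[-p,p]$. So the $K^{p+1}$ such walks starting in $X$ fall into at most $K^2(2p+1)^s$ equivalence classes. By Cauchy-Schwarz:
$$c_p\geq K^{2p-2}(2p+1)^{-s}=K^{2p-2-4r^2\log_2(2p+1)}$$
For $p$ large, this is not $O(K^{p-1})$.
\end{proof}

\section{Prime orders}

When $M,N$ are distinct primes, the Galois group acts transitively on the pairs of nontrivial characters. So if a single cross-ratio is not a root of unity, then $S$ contains all these pairs, $R=0$, and the moments are exactly the generic ones.

The interesting case is that of $M=N=K$ prime, which we assume from now on. Write $X=\langle x\rangle$, $Y=\langle y\rangle$, so that $T=(x-1)(y-1)A$. The kernel of the action of $Z$ on $\Lambda$ is:
$$H=\{z\in Z\mid(z-1)T\subset R\}$$
Given a subgroup $L=\langle z\rangle$ of order $K$, call a closed walk \emph{$L$-balanced} if $[v]\in(z-1)T$. We write the edges of a walk as $e_j=x^{a_j}y^{b_j}$, with $a_j,b_j\in\mathbb F_K$.

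\begin{lemma}
Consider the closed walks of length $2p$ starting in $X$.
\begin{enumerate}
\item Let $L=\{x^ay^b\mid a+\lambda b=0\}$, with $\lambda\neq0$. A walk is $L$-balanced precisely when the numbers $a_j+\lambda b_j$ for even $j$ are a permutation of those for odd $j$. The number of such walks is asymptotic to $p!\,K^{p+1}$.

\item A walk is $X$-balanced precisely when $\sum_{j:b_j=b}(-1)^ja_j=0$ for every $b$. The number of such walks is asymptotic to ${\rm Bell}_p\,K^{p+1}$, where ${\rm Bell}_p$ is the number of partitions of $\{1,\ldots,p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[v]=(x-1)(y-1)f$. Adding to $f$ a multiple of $\sum_ax^a$ or of $\sum_by^b$ does not change $[v]$.

(1) The stated condition says that $[v]$ vanishes in $\mathbb Z[Z/L]$, which is true for balanced walks. Conversely, it forces the image of $f$ to be a multiple of the sum of all the elements of $Z/L$. After subtracting a multiple of $\sum_ax^a$, we get $f\in(z-1)A$.

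For the count, the map $v\to(a_j+\lambda b_j)_j$ is $K$-to-one, onto the hyperplane where the alternating sum vanishes. The number of tuples satisfying the condition is asymptotic to $p!\,K^p$, and all of them lie in this hyperplane.

(2) The stated condition says that $(y-1)f(1,y)=0$ modulo $K$, which is true for balanced walks. Conversely, after subtracting a multiple of $\sum_by^b$, it gives $f\in(x-1)A+KA$. We conclude by using $K(x-1)\in(x-1)^2A$.

For the count, fix the partition $\pi$ recording the coincidences among the $p$ vertices in $Y$. There are asymptotically $K^{|\pi|}$ choices for these vertices. The increments of the vertices in $X$ must have sum zero on each block, which leaves $K^{p-|\pi|+1}$ choices for them.
\end{proof}

The key structural result is next. We use the theorem of Ax \cite{ax}: if $\mathbb K$ has characteristic zero and $\mu_1,\ldots,\mu_n\in z\mathbb K[[z]]$ are linearly independent over $\mathbb Q$, then the $\mu_i$ and the $e^{\mu_i}$ generate a field of transcendence degree at least $n+1$ over $\mathbb K$.

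We need only the following consequence. If distinct series $\mu_j\in z\mathbb K[[z]]$ generate a field of transcendence degree at most one, then their exponentials are linearly independent over $\mathbb K$. To see this, apply the theorem to a basis of the additive group generated by the $\mu_j$. The exponentials of this basis are algebraically independent, and the $e^{\mu_j}$ are distinct Laurent monomials in them.

\begin{proposition}
Assume that $\dim\Lambda/K\Lambda\to\infty$. After passing to a subsequence, one of the following holds:
\begin{enumerate}
\item For every $p$, there are partner sets of order $p$ with $O(1)$ points.

\item There are subgroups $L$ of order $K$ such that, for every $p$ and all large $K$, every null closed walk of length $2p$ is $L$-balanced.
\end{enumerate}
If $H$ has order $K$ along the sequence, we can take (2), with $L=H$.
\end{proposition}

\begin{proof}
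Fix a nonprincipal ultrafilter on the sequence. It suffices to prove the alternative along this ultrafilter, since a diagonal argument over $p$ then gives a subsequence. Let $k$ be the ultraproduct of the fields $\mathbb F_K$. It has characteristic zero.

\smallskip

\emph{Step 1: a formal arc.} We have $\Lambda\simeq A/J$, where $J=\{f\mid(x-1)(y-1)f\in R\}$. The ring $\mathbb F_K[Z]$ is local, with maximal ideal $\mathfrak m=(x-1,y-1)$. For $n<K$, the map $x^ay^b\to\exp(as+bt)$ gives an isomorphism:
$$\mathbb F_K[Z]/\mathfrak m^n\simeq\mathbb F_K[s,t]/(s,t)^n$$
The image of $J$ has codimension at least $n$, as soon as $\dim\Lambda/K\Lambda\geq n$. Taking the ultraproduct of these images, and then the inverse limit over $n$, we get an ideal $I\subset k[[s,t]]$ of infinite codimension.

The ring $k[[s,t]]/I$ therefore has a quotient which is a one-dimensional complete local domain. By normalizing it, we find series $s(u),t(u)\in u\bar k[[u]]$, not both zero, at which all the elements of $I$ vanish.

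A sequence of null closed walks of length $2p$ gives elements $a_j,b_j\in k$ satisfying:
\begin{equation}\label{exp}
\sum_j(-1)^j\exp(a_js+b_jt)\in stI
\end{equation}
Any first-order property, with parameters in $k$, which is shared by all such tuples $(a_j,b_j)$ holds for all null walks of length $2p$, for almost all $K$. Indeed, a sequence of counterexamples would produce a tuple violating it.

\smallskip

\emph{Step 2: linearly dependent series.} If $s(u)=0$, we divide (\ref{exp}) by $s$ and evaluate on the arc. This gives $\sum_j(-1)^ja_je^{b_jt}=0$. By linear independence of the exponentials, the walks are $X$-balanced. Likewise, they are $Y$-balanced if $t(u)=0$.

If $t(u)=\lambda s(u)$ with $\lambda\in\bar k^*$, then (\ref{exp}) gives $\sum_j(-1)^je^{(a_j+\lambda b_j)s}=0$. So the numbers $a_j+\lambda b_j$ with $j$ even are a permutation of those with $j$ odd. For $\lambda\in k$ this is (2), by Lemma 5.1. For $\lambda\notin k$ it shows that every edge is repeated, and this is (1).

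If $H$ has order $K$, with generator $z$, then $z-1\in J$. So $I$ contains the linear form $\log z$, and we are in the above situation, with $L=H$.

\smallskip

\emph{Step 3: linearly independent series.} Assume now that $s(u),t(u)$ are linearly independent over $\bar k$. Our tuples lie in the set $V\subset\bar k^{4p}$ defined by:
$$\sum_j(-1)^j\exp(a_js(u)+b_jt(u))=0$$
This is an algebraic set, since each coefficient in $u$ is a polynomial in the $a_j,b_j$. We claim that for each irreducible component of $V$, and each $i$, there is $j\neq i$ such that $(a_j-a_i,b_j-b_i)$ is constant on that component.

Suppose not. Choose an irreducible curve in the component on which none of these differences is constant, and a local parameter $z$ at a smooth point of this curve. The coordinates become algebraic series $a_j(z),b_j(z)\in\bar k[[z]]$. With $\mathbb K=\bar k((u))$, the equation of $V$ becomes an identity in $\mathbb K[[z]]$:
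$$\sum_j\kappa_je^{\mu_j}=0,\qquad\mu_j=(a_j(z)-a_j(0))s(u)+(b_j(z)-b_j(0))t(u)$$
Here $\kappa_j\in\mathbb K^*$, and the $\mu_j$ are algebraic over $\mathbb K(z)$. By the independence of $s(u),t(u)$, we have $\mu_j\neq\mu_i$ for all $j\neq i$. This contradicts the above consequence of the theorem of Ax, and proves the claim.

There are finitely many components, so the constant differences form a finite subset of $\bar k^2$. Representing its points in $k^2$ by sequences, we obtain partner sets with $O(1)$ points. This is (1).
\end{proof}

We can now identify the limits:

\begin{theorem}
Let $M=N=K$ be prime, with $\dim\Lambda/K\Lambda\to\infty$. Then $H\neq Z$ for large $K$, and along any sequence where $H$ stays in one of the following cases:
$$\frac{c_p}{K^{p-1}}\to\begin{cases}\frac1{p+1}\binom{2p}{p}&\text{if }H=\{1\}\\ {\rm Bell}_p&\text{if }H=X\text{ or }H=Y\\ p!&\text{otherwise}\end{cases}$$
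These are the moments of the Marchenko-Pastur, Poisson and exponential laws of parameter $1$.
\end{theorem}

\begin{proof}
If $H=Z$ then $\Lambda$ is cyclic, which is excluded for large $K$. It is enough to show that each subsequence has a further subsequence with the stated limits, so we may use Proposition 5.2.

If $H$ has order $K$, then the $H$-balanced walks are null by definition of $H$, and the converse holds by Proposition 5.2. Lemma 5.1 gives the result.

Assume now that $H=\{1\}$. For $a,b\neq0$, the elements $x^a-1$ and $y^b-1$ generate the same ideals as $x-1$ and $y-1$. Hence:
\begin{equation}\label{faith}
(x^a-1)(y^b-1)(z-1)\notin R\qquad\text{for }a\neq0,\ b\neq0,\ z\neq1
\end{equation}
In particular $(x^a-1)(y^b-1)\notin R$, so $r_2=0$ and $c_2\sim m_2$. In case (1) of Proposition 5.2, we conclude by Lemma 4.3. In case (2) the moments are bounded, by Lemma 5.1, and up to symmetry there are two possibilities. Below we identify the vertices with their exponents in $\mathbb F_K$.

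\smallskip

\emph{The case $L=X$.} Let $p\geq3$, and assume $c_{p-1}\sim m_{p-1}$. Consider a cyclically reduced null walk of length $2p$, with $v_0\in X$. By Lemma 2.2, we may assume that no vertex is repeated at cyclic distance less than $p$. A vertex of $Y$ visited only once would be a backtrack, by Lemma 5.1 (2). So $p$ is even, and $v_{i+p}=v_i$ for all odd $i$.

The balance condition now says that $v_i+v_{i+p}$ is a constant $c$, for even $i$. Thus the walk is determined by $v_0,\ldots,v_{p-1},c$, and the part of $[v]$ which depends on the parameter $v_1$ is:
$$y^{v_1}(x^{v_0}-x^{v_2})(1-x^{c-v_0-v_2})$$
We have $v_0\neq v_2$. By (\ref{faith}), either $c=v_0+v_2$, or at most one value of $v_1$ makes the walk null, the other parameters being fixed. This leaves $O(K^p)$ walks, so $r_p=o(K^{p+1})$, and the induction continues.

\smallskip

\emph{The case $L\neq X,Y$.} By changing the generator $y$, we can assume $\lambda=1$. The characters $x^ay^b\to\omega^{a+b}$, with $\omega^K=1$, form a matching which kills the balanced walks. By Proposition 3.2 and Lemma 2.1, it suffices to bound $r_3$ and $r_4$.

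In a balanced walk, the even and odd edges are paired so that the sums $v_j+v_{j+1}$ agree. If the walk is cyclically reduced, adjacent edges cannot be paired.

For $p=4$, this forces the pairing $\{0,3\},\{1,6\},\{2,5\},\{4,7\}$, up to rotation. Thus, for some $d\neq0$:
$$v_4=v_0+v_1-v_3,\quad v_5=v_3+d,\quad v_6=v_2-d,\quad v_7=v_1+d$$
By symmetry we can take $v_0\in X$. The part of $[v]$ which depends on $v_2$ is then:
$$x^{v_2}(y^{v_3}-y^{v_1})(1-x^{-d}y^d)$$
By (\ref{faith}), a null walk is determined by $v_0,v_1,v_3,d$. Hence $r_4=O(K^4)$.

For $p=3$, opposite edges are paired, so $v_4=v_0+v_1-v_3$ and $v_5=v_2+v_3-v_0$. Two distinct cyclically reduced null walks $v,v'$ with the same $v_0,v_1,v_2$ therefore have $v_3\neq v_3'$ and $v_5\neq v_5'$. Gluing them gives the cyclically reduced null walk
$$(v_2,v_3,v_4,v_5,v_0,v_5',v_4',v_3',v_2)$$
which determines the pair. By Cauchy-Schwarz, $r_3^2=O(K^3)(r_3+r_4)$. So $r_3=O(K^{7/2})$, and the proof is complete.
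\end{proof}

This settles two natural families at prime order. First, if some cross-ratio is not a root of unity, then $S$ is nonempty and Galois stable, so $\dim\Lambda/K\Lambda\geq|S|\geq K-1$, and the theorem applies. The Poisson case does not occur here, because $H=X$ or $H=Y$ forces $K\Lambda=0$.

Second, if the entries of $Q$ are $K$-th roots of unity, then $\Lambda$ is a vector space over $\mathbb F_K$. When its dimension tends to infinity, the theorem applies. When the dimension stays bounded, so that $|\Lambda|\leq K^C$, counting equivalence classes as in Proposition 4.5 gives $c_p\geq K^{2p-2-C}$, and the moments are not bounded.

Both exceptional limits occur. The exponential law appears for $Q_{x^ay^b}=f(a+b)$, with the values of $f$ multiplicatively independent. Here $b_Q=2K-1$, and the limiting moments are $1,2,6,\ldots$, so $c_4$ cannot be replaced by $c_2$ in Theorem 3.3. The Poisson law appears for $Q_{x^ay^b}=\exp(2\pi i\,a^2\delta_{b0}/K)$ with $K$ odd, where $H=X$ and $\Lambda\simeq\mathbb F_K[y]/(y-1)^{K-2}$. Here the limiting moments are $1,2,5,15,\ldots$, against $1,2,5,14,\ldots$ for the Marchenko-Pastur law.

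So in a criterion valid for every $Q$, boundedness and three moments would not be enough. Whether boundedness and four moments are always enough remains open. By Theorems 3.3 and 4.4, a counterexample would have a subsequence with $b_Q\geq\delta MN$ for some $\delta>0$, along which $\Lambda_Q$ is generated by $o(MN)$ elements.

\begin{thebibliography}{99}

\bibitem{ax}J. Ax, On Schanuel's conjectures, {\em Ann. of Math.} {\bf 93} (1971), 252--268.

\bibitem{ban}T. Banica, Deformed Fourier models with formal parameters, arXiv:1603.09433.

\bibitem{bbi}T. Banica and J. Bichon, Random walk questions for linear quantum groups, {\em Int. Math. Res. Not.} (2015), arXiv:1402.1048.

\bibitem{bfs}T. Banica, U. Franz and A. Skalski, Idempotent states and the inner linearity property, {\em Bull. Pol. Acad. Sci. Math.} {\bf 60} (2012), 123--132.

\bibitem{bic}J. Bichon, Quotients and Hopf images of a smash coproduct, arXiv:1507.00561.

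\bibitem{bmu}A. Bose and S.S. Mukherjee, Bulk behaviour of Schur-Hadamard products of symmetric random matrices, {\em Random Matrices Theory Appl.} {\bf 3} (2014), 1450007.

\bibitem{bur}R.D. Burstein, Group-type subfactors and Hadamard matrices, arXiv:0811.1265.

\bibitem{dit}P. Di\c t\u a, Some results on the parametrization of complex Hadamard matrices, {\em J. Phys. A} {\bf 37} (2004), 5355--5374.

\bibitem{ftr}G.D. Forney and M.D. Trott, The dynamics of group codes: state spaces, trellis diagrams, and canonical encoders, {\em IEEE Trans. Inform. Theory} {\bf 39} (1993), 1491--1513.

\bibitem{ktr}J. Katz and L. Trevisan, On the efficiency of local decoding procedures for error-correcting codes, Proc. 32nd ACM STOC (2000), 80--86.

\bibitem{man}H.B. Mann, On linear relations between roots of unity, {\em Mathematika} {\bf 12} (1965), 107--117.

\bibitem{mec}M.W. Meckes, The spectra of random abelian $G$-circulant matrices, {\em ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 9} (2012), 435--450.

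\bibitem{nsp}A. Nica and R. Speicher, Lectures on the combinatorics of free probability, Cambridge Univ. Press (2006).

\bibitem{xxi}J. Xia and M. Xiong, On a question of Babadi and Tarokh, arXiv:1307.3741.

\end{thebibliography}
\end{document}
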